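# Optimal Bounds for Boundedness and Energy Games on Vector Addition Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A vector addition system with states (VASS) is a finite automaton that updates $d$ non-negative counters. The boundedness problem asks whether only finitely many configurations are reachable. Rackoff showed in 1978 that an unbounded system of size $N$ has a witness of length $N^{2^{O(d\log d)}}$, while Lipton's 1976 construction forces length $N^{2^{\Omega(d)}}$. The factor $\log d$ was recently removed for coverability, and the same improvement for boundedness was left open. We show that it is impossible. Shortest witnesses can have length $N^{2^{\Omega(d\log d)}}$, and neither boundedness nor termination can be decided in space $2^{o(d\log d)}N^{O(1)}$.

We also study energy parity games, the two-player extension of termination. For $n$ states and weights at most $W$, we show that initial credit $(2dnW)^{O(d)}$ suffices whenever any credit does. The exponent has optimal order and does not depend on the number of priorities. The credit bound is obtained by following a chain of faces of a zonotope.

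## 1 Introduction

Vector addition systems, or Petri nets, are a standard model of concurrent systems that produce and consume resources. Three basic questions are whether such a system can reach a given state (*coverability*), whether its resources stay bounded (*boundedness*), and whether all its runs are finite (*termination*). All three are EXPSPACE-complete by the work of Lipton [15] and Rackoff [16]. However, their bounds differ in the dimension $d$. In the refined analysis of Rosier and Yen [17], boundedness needs space $2^{\Omega(d)}\log N$ and can be decided in space $2^{O(d\log d)}\log N$.

Künnemann, Mazowiecki, Schütze, Sinclair-Banks and Węgrzycki [14] closed the corresponding gap for coverability in favour of Lipton's bound. They left open whether the factor $\log d$ can also be removed for boundedness. In this paper we show that for boundedness and termination it is Rackoff's bound that is optimal.

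The difference from coverability is that a run which repeats forever must restore what it consumes. This can force it to perform zero tests.

**Example 1.** Fix $M\ge2$, and take two states $u,v$ and counters $c,\bar c,y_0,\dots,y_r$. One loop at $u$ moves a token from $\bar c$ to $c$ and increments $y_0$. Further loops at $u$ exchange $M$ tokens of $y_{i-1}$ for one token of $y_i$. A loop at $v$ moves a token from $c$ to $\bar c$. The edge from $u$ to $v$ decrements $y_r$, and the edge back is free.

No run stays in one state forever. Exchanges preserve the value $\sum_iM^iy_i$, so a round trip changes it by at most $c+\bar c-M^r$. Hence an infinite run requires $c+\bar c\ge M^r$, and starting at $u$ with $\bar c=M^r$ is enough. If $c+\bar c=M^r$, a periodic run must move all these tokens at each visit to $u$. It therefore enters $u$ only when $c=0$.

Thus counting exactly to $M$ yields zero tests on a counter of range $M^r$. The obvious ways of iterating this gain nothing over Lipton's construction.

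**Example 2.** Suppose that a second layer exchanges the same counters $y_i$ at rate $M^r$. A run can ignore it and use the better rate $M$. Suppose instead that layer $j$ has $r_j$ counters of its own. Then the final exponent is $\prod_jr_j\le2^{\sum_jr_j}\le2^d$.

To get further we use supporting hyperplanes, which also appear in the work of Alur, Forejt, Moarref and Trivedi [1] on safety games on multi-mode systems. They add up the segments spanned by all rate vectors to obtain a polytope, a *zonotope*, and argue through its supporting hyperplanes that the scheduler can stay inside it. They treat the boundary of the safety set face by face. The rates that remain in a face form a smaller system of the same kind.

Our lower bound resembles this descent run backwards. The zero test in Example 1 comes from a single supporting hyperplane, and the face that it supports still has dimension $r$. We embed the whole next layer in that face, using the exchanges as its unit vectors. A layer then costs a constant number of counters but raises the range to a power as large as $\Theta(d)$. This gives a factorial exponent.

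A similar descent gives strategies for energy parity games. The closure property of the zonotope from [1] lets the controller replace any direction by a facet normal and recurse into that facet. The losses along a chain of faces are ratios of lattice determinants, and they telescope. This yields credit bounds with exponents of optimal order.

We refer to [14] for the history of the one-player problems. Layered simulation of zero tests is due to Lipton [15]. Certifying many tests by one global equation comes from the reachability lower bounds of [9, 10]. What we add is the reuse of the same counters by all layers. For energy games, Jurdziński, Lazić and Schmitz [12] proved a credit bound with exponent $O(d^3)$. With $p$ priorities, the exponents of Colcombet et al. [7] are at least cubic in $d+p$. Our first-cycle game is that of [12] with priorities added, and Section 3.2 follows the induction of [16, 3, 12]. Alternating between priorities and recovery of energy comes from Chatterjee and Doyen [5]. Zonotopes were used in balancing games by Bárány [2], and chains of subspaces are used in [8] to bound greedy vector balancing.

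## 2 Problem Definition

**Vectors.** We write $\|\cdot\|$ for the Euclidean norm and $e_i$ for the unit vectors. Inequalities and minima of vectors are taken coordinatewise. Logarithms are binary, and all implied constants are absolute.

**Zonotopes.** The zonotope of a finite set $T$ of vectors is
$$Z(T)=\Big\{\sum_{t\in T}\lambda_tt:\ 0\le\lambda_t\le1\Big\}.$$
Its *face in direction* $\nu$ consists of its points $y$ that maximize $\nu\cdot y$.

### 2.1 Vector Addition Systems

**Definition 1 (VASS).** A $d$-VASS is a finite directed multigraph with an initial state $v_0$ and a weight $w(e)\in\mathbb Z^d$ on each edge. It has $n$ states, and $W\ge1$ bounds the absolute values of the entries of its weights. Its size is $N=n+\sum_e(1+\|w(e)\|_1)$.

A configuration is a state together with a vector in $\mathbb N^d$. An edge $e$ from $v$ to $v'$ leads from $(v,x)$ to $(v',x+w(e))$, provided that $x+w(e)\ge0$. Runs start at $(v_0,0)$ unless stated otherwise. The VASS is *bounded* if finitely many configurations are reachable, and *terminating* if it has no infinite run.

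A run is *self-covering* if it visits some $(v,x)$ and later some $(v,x')$ with $x'\ge x$. Such runs are the witnesses of non-termination, and those with $x'\ne x$ are the witnesses of unboundedness [13].

### 2.2 Energy Parity Games

**Definition 2 (Energy parity game).** A game is a VASS in which each state has an outgoing edge, an owner (the *controller* or the *environment*), and a priority in $\{1,\dots,p\}$. The owner of the current state chooses the next edge, without regard to the counters. An infinite play satisfies *parity* if the highest priority seen infinitely often is even. The controller wins it with *credit* $x\in\mathbb N^d$ if it satisfies parity and every prefix has weight at least $-x$.

A credit is *winning at* $v$ if the controller has a strategy that wins all plays from $v$ with that credit. After renumbering priorities we may assume $p\le n+1$.

Our main result matches the upper bounds of [16, 17].

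**Theorem 1 (Boundedness).** *Let $0<\kappa<1/12$. For every sufficiently large $d$ there are unbounded $d$-VASS of arbitrarily large size $N$ in which every self-covering run has length at least $N^{2^{\kappa d\log d}}$. Moreover, neither boundedness nor termination can be decided in space $2^{o(d\log d)}N^{O(1)}$.*

The second result shows that an opponent and a parity condition do not increase this order of growth.

**Theorem 2 (Credit).** *For games of dimension $d\ge2$ there are bounds $R=(2dnW)^{O(d)}$ and $B=(2nW)^{2^{O(d\log d)}}$ such that:*

*(a) if some credit is winning at $v$, then so is $(R,\dots,R)$;*

*(b) if $x$ is winning at $v$, then so is $\min(x,(B,\dots,B))$.*

*Neither $O$ can be replaced by $o$, even for one player and one priority.*

The proof of Theorem 1 is in Section 4. It uses only Lemma 3 from the next section.

## 3 Solving Energy Parity Games

We begin with the supporting-hyperplane argument of [1], in the form we need.

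**Lemma 3.** *Let $Q$ be the face of $Z(T)$ in direction $\nu$.*

1. *$Q$ is a translate of $Z(T\cap\nu^\perp)$.*
2. *If $y\in Q$, $t\in T$ and $\nu\cdot t<0$, then $y+t\in Z(T)$.*
3. *If $0\in Q$, then a finite sequence from $T$ with sum zero uses only vectors in $\nu^\perp$.*

*Proof.* A point $\sum\lambda_tt$ lies in $Q$ exactly when $\lambda_t=1$ for $\nu\cdot t>0$ and $\lambda_t=0$ for $\nu\cdot t<0$. This gives the first two claims. The condition $0\in Q$ means that $\nu\cdot t\le0$ for all $t\in T$, which gives the third. ∎

### 3.1 Arbitrary Initial Credit

We first consider the *bounding objective*: the play must satisfy parity, and the weights of its prefixes must form a bounded set. Let $T$ be the set of weights of simple cycles of the game, and put $L=\sqrt d\,nW$. Simple cycles and simple paths have weights of norm at most $L$.

**Choosing a facet.** A *flat* is a subspace spanned by a subset of $T$. For a flat $F$, the zonotope $Z(T\cap F)$ has full dimension in $F$. We call the outer unit normals of its facets, taken within $F$, the *normals of $F$*. If $\nu$ is one of them, then $F\cap\nu^\perp$ is a flat by Lemma 3(1).

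Let $D_F$ be the determinant of the lattice $\mathbb Z^d\cap F$, with $D_{\{0\}}=1$. Its square is a positive integer, and a basis of $F$ chosen from $T$ generates a sublattice. Hence $1\le D_F\le L^{\dim F}$.

**Lemma 4.** *For every flat $F$ and non-zero $z\in F$ there is a normal $\nu$ of $F$ with the following property. Put $F'=F\cap\nu^\perp$ and $h=D_F/D_{F'}$. Then $h\le L$, and every $t\in T\cap F$ with $\nu\cdot t<0$ satisfies $z\cdot t\le-\|z\|h/d$.*

*Proof.* Let $y$ maximize $z\cdot y$ over $Z(T\cap F)$. By linear programming duality and Carathéodory's theorem, $z=\sum_i\mu_i\nu_i$ with at most $d$ terms, where $\mu_i\ge0$ and each $\nu_i$ is the normal of a facet containing $y$. Let $\nu=\nu_1$ have the largest coefficient, so that $\mu_1\ge\|z\|/d$.

If $\nu\cdot t<0$, then $y+t$ lies in the zonotope by Lemma 3(2). Hence $\nu_i\cdot t\le0$ for *every* $i$, and $z\cdot t\le\mu_1\,\nu\cdot t$.

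Finally, any $t\in(T\cap F)\setminus F'$ generates, together with $\mathbb Z^d\cap F'$, a sublattice of $\mathbb Z^d\cap F$ of determinant $D_{F'}|\nu\cdot t|$. Thus $h\le|\nu\cdot t|\le L$. ∎

**The first-cycle game.** A *colour* is a word of length at most $d+p$ whose letters are normals of flats or priorities. Its priority letters, in order, must form an initial segment of $p,p-1,\dots,1$. The priority of a cycle is the highest priority on it. A cycle of weight $t$ and priority $q$ *touches* the letter $q$ and every normal $\nu$ with $\nu\cdot t\ne0$. It is *bad* for a colour if it touches some letter of it, and the first such letter is an odd priority or a normal with $\nu\cdot t>0$.

In the first-cycle game the environment announces a colour before each move. Play stops when a state repeats. The environment wins if the resulting cycle is bad for the longest common prefix of the colours of its edges.

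A strategy for this finite game can be followed forever by keeping the current simple path on a stack and erasing each cycle as it closes. Fewer than $n$ moves are never erased. So the highest priority seen infinitely often is the limit superior of the priorities of the erased cycles.

**Lemma 5.** *If the controller wins the bounding objective from $v$, then she wins the first-cycle game from $v$.*

*Proof.* Otherwise the environment has a winning strategy in the finite game. Let him follow it forever against her winning strategy. His colour is a function of the stack. Let $\Lambda$ be the longest common prefix of the colours of the stacks that occur infinitely often. Every sufficiently late cycle is bad for a word extending $\Lambda$.

Suppose that some letter of $\Lambda$ is touched by infinitely many cycles, and take the first such letter. If it is a normal $\nu$, then all late cycles have $\nu\cdot t\ge0$ and infinitely many have $\nu\cdot t>0$. As $T$ is finite, the play is unbounded. If it is a priority, then it is odd and all higher priorities precede it in $\Lambda$, so parity fails. Both cases are impossible.

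Hence late cycles touch no letter of $\Lambda$, and the colours on each such cycle share a further letter after $\Lambda$. Every late move belongs to such a cycle, and the stacks before and after the move both supply colours of that cycle. So all late stacks share the same further letter. This contradicts the choice of $\Lambda$. ∎

**The strategy.** The controller follows her winning first-cycle strategy forever, but announces the colours herself. No erased cycle is then bad for a common prefix of its colours. She chooses the colours with Algorithm 1, starting from the call Steer(empty word, $\operatorname{span}T$, $p$). Put
$$A=64pd^2L^2,\qquad \rho_F=nL\,A^{\dim F}/D_F^2 ,$$
so that $nL\le\rho_F\le nLA^d$.

A cycle *belongs* to a call Steer$(\Lambda,F,q)$ if all its edges were played during the call and it touches no letter of $\Lambda$. The algorithm ensures that such a cycle has weight in $F$ and priority at most $q$. Each call keeps the sum $z$ of the weights of the cycles that belong to it.

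Consider a cycle that belongs to a call, is erased during a subcall with word $\Lambda\alpha$, and does not belong to that subcall. There are two possibilities.

- It contains an edge that was on the stack when the subcall began. There are at most $n-1$ such *stale* cycles.
- Otherwise it touches $\alpha$, and we call it a *hit*. A hit is not bad for $\Lambda\alpha$. So $\alpha$ is an even priority, or a normal with $\alpha\cdot t<0$.

> **Algorithm 1.** Steer$(\Lambda,F,q)$
>
> If $q=0$, announce $\Lambda$ before every move. Otherwise repeat forever:
>
> 1. Run Steer$(\Lambda q,F,q-1)$ until the first hit.
> 2. While $\|z\|>\rho_F$: take $\nu,F',h$ from Lemma 4, put $E=4p\rho_{F'}$, and run Steer$(\Lambda\nu,F',q)$ until there have been $\lceil2dE/h\rceil$ hits.

**Proposition 6.** *If the controller wins the bounding objective, then she can satisfy parity while keeping the weight of every prefix within norm $4pnLA^d$.*

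*Proof.* We prove two claims about each call by induction on $\dim F+q$. First, $\|z\|\le3q\rho_F$ at all times. Second, if infinitely many cycles belong to the call, then the limit superior of their priorities is even. For $q=0$ no cycle belongs to the call, so both claims hold.

Consider one iteration of the loop in step 2. Let $z$ be the sum at its start and $\delta$ the change since then. The subcall and the stale cycles contribute at most $3p\rho_{F'}+nL\le E$ to $\|\delta\|$. Since $E\ge L\ge h$, there are at most $3dE/h$ hits, and so $\|\delta\|\le4dEL/h$. By definition $\rho_F=16d^2L^2E/h^2$. Therefore
$$\|\delta\|\le\rho_F\quad\text{and}\quad\|\delta\|^2\le E\rho_F .$$
If the iteration ends, Lemma 4 gives $z\cdot\delta\le-2E\|z\|+E\|z\|$. Thus
$$\|z+\delta\|^2\le\|z\|^2-2E\|z\|+E\rho_F\le\|z\|^2-E\rho_F .$$
So an execution of step 2 completes only finitely many iterations, and the norm never exceeds its starting value by more than $\rho_F$.

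Step 1 starts with $\|z\|\le\rho_F$. During it, $\|z\|\le\rho_F+3(q-1)\rho_F+nL\le(3q-1)\rho_F$. This proves the first claim.

If step 1 ends infinitely often, then $q$ is even and infinitely many cycles of the call have priority $q$. Otherwise some subcall runs forever, and all but finitely many cycles of the call belong to it. This proves the second claim.

Every erased cycle belongs to the outermost call. The weight of a prefix is the sum $z$ of that call plus the weight of the stack, which has norm at most $L$. ∎

*Proof of Theorem 2(a).* Redirect the edges entering each state $u$ to a new controller state of priority 1. Give this state loops of weights $-e_1,\dots,-e_d$ and an edge of weight zero to $u$. These loops let the controller discard energy.

We use the following result of [6]: if some credit is winning at $v$, then the controller wins from $v$, for some credit, with a finite-memory strategy. All reachable cycles in the product of the game with this strategy have non-negative weight. Hence the weights of all segments of its plays are bounded below by a constant. In the new game she follows this strategy, and she lowers to zero any coordinate of the running sum that becomes positive. This wins the bounding objective.

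Proposition 6 now gives a strategy for the new game with bound $R=(2dnW)^{O(d)}$. Omitting its discards gives a strategy that wins the original game with credit $(R,\dots,R)$. ∎

**Corollary 7.** *Whether some credit is winning can be decided in time $(2dnW)^{O(d^2\log2p)}$. For fixed $d$ and unary weights, the problem reduces in polynomial time to parity games.*

*Proof.* In the game with discards, store the running sum in the state, and let the controller lose when it leaves $[-R,R]^d$. This is a parity game with $S=(2dnW)^{O(d^2)}$ states. It can be solved in time $S^{O(\log2p)}$ [4]. ∎

### 3.2 Given Initial Credit

*Proof of Theorem 2(b).* For $I\subseteq\{1,\dots,d\}$, let $U_I$ contain the pairs $(v,x)$ with $x\in\mathbb N^I$ such that some extension of $x$ is winning at $v$. We find bounds $B_0\le\dots\le B_d$ with the following property. If $|I|=i$ and $(v,x)\in U_I$, then the credit equal to $\min(x,B_i)$ on $I$ and to $B_i$ elsewhere is winning. Part (a) gives $B_0$, which we take to be at least $2dnW$.

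Let $i\ge1$. If $x_j\ge B_{i-1}$ for some $j\in I$, the property for $I\setminus\{j\}$ gives the claim, even with $B_{i-1}$ in place of $B_i$.

Otherwise, form a game that stores the counters of $I$ in its state while they lie in $[0,B_{i-1})$, and set their weights to zero. An edge leaving this range goes to a winning sink if it leads to a member of $U_I$, and to a losing sink if not. The sinks have loops of weight zero and priorities 2 and 1, respectively.

This game has $n'\le nB_{i-1}^d+2$ states. The controller wins it from $(v,x)$ with some credit, because a winning strategy never leaves $U_I$. By (a), credit $R'=(2dn'W)^{O(d)}$ suffices. Give her $B_i=R'+B_{i-1}$ outside $I$. If she reaches the winning sink, she still has $B_{i-1}$ in those counters and continues as in the first case.

Thus $B_i\le B_{i-1}^{O(d^2)}$, and $B_d=(2nW)^{2^{O(d\log d)}}$. ∎

## 4 Complexity

We prove Theorem 1 by removing zero tests one layer at a time and then translating the result into a VASS.

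### 4.1 Embedding a Program in a Face

A *program* has a finite control graph with a start state, and two kinds of variables. An *integer counter* ranges over $\mathbb Z$ and is never tested. A *register* $c$ ranges over $\{0,\dots,\operatorname{cap}(c)\}$. Each edge does nothing, changes one variable by $\pm1$, or tests whether $c=0$ or whether $c=\operatorname{cap}(c)$. An edge is blocked if its test fails or if it would take a register out of range.

The program is *$M$-tested* if every tested register has capacity $M$. A run is *closed* if it is non-empty and ends in the configuration where it began, which may be any configuration. A closed run is *initial* if it begins in the start state with all variables zero.

We write **loop** $\{X\}$ for a fresh control state at which $X$ may be executed any number of times before moving on.

**Lemma 8.** *Let $M,r\ge2$, and let $P$ be an $M^r$-tested program with $r-1$ integer counters. There is an $M$-tested program $P'$ of size $O(|P|+r^2)$, with $r+1$ integer counters and three additional registers, such that:*

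1. *an initial closed run of $P$ of length $\lambda$ yields one of $P'$ of length $O(rM^r\lambda)$;*
2. *every closed run of $P'$ yields a closed run of $P$ that is no longer.*

*The control graph of $P'$ does not depend on $M$.*

*Proof.* Number the integer counters of $P$ from $1$ to $r-1$, and call those of $P'$ $y_0,\dots,y_r$. In $\mathbb Z^{r+1}$ define
$$\nu=(1,M,\dots,M^r),\qquad b_i=e_i-Me_{i-1}\quad(1\le i\le r),$$
$$\sigma=e_r-M^re_0=\sum_{i=1}^rM^{r-i}b_i .$$
All $b_i$ lie in $\nu^\perp$. The vectors $b_1,\dots,b_{r-1},\sigma$ are linearly independent, since their last non-zero coordinates are in different positions.

The new registers are $u$, of capacity $M$, and $f,g$, of capacity $M^r$. Only $u$ will be tested.

**Exchanges.** The following macro executes $X$ exactly $M$ times:

> Repeat$(X)$: test $u=0$; **loop** $\{u{+}{=}1;\ X\}$; test $u=M$; **loop** $\{u{-}{=}1\}$.

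Let Add$(b_i)$ be "$y_i{+}{=}1$; Repeat$(y_{i-1}{-}{=}1)$". Define Add$(-b_i)$ with the opposite signs. Replace each increment or decrement of the $i$-th integer counter of $P$ by Add$(b_i)$ or Add$(-b_i)$, respectively.

**Sweeps.** Replace each test $c=0$ of $P$ by

> Sweep$(c)$: **loop** $\{c{+}{=}1;\ y_0{+}{=}1\}$; **loop** $\{c{-}{=}1;\ y_0{+}{=}1\}$; $y_r{-}{=}1$; $y_r{-}{=}1$.

For a test $c=\operatorname{cap}(c)$, swap the two loops.

A sweep has effect $ke_0-2e_r$ on the integer counters, where $k\le2M^r$. Call it *full* if $k=2M^r$. A full sweep is possible exactly when the test holds. It leaves $c$ unchanged and has effect $-2\sigma$.

**Refunds.** To cancel the effects of full sweeps, add the following routine, leading from the start state back to itself.

> 1. Sweep$(f)$; Sweep$(g)$; $f{+}{=}1$.
> 2. For $i=r,r-1,\dots,1$, written out in the control graph:
>    - **loop** $\{f{-}{=}1$; Repeat$(g{+}{=}1)$; $2r+5$ copies of Add$(b_i)\}$;
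>    - Sweep$(f)$;
>    - interchange the names $f$ and $g$ in the rest of the routine.
> 3. **loop** $\{f{-}{=}1\}$.

Suppose that all its $r+2$ sweeps are full. Then stage $i$ starts with $f=M^{r-i}$ and $g=0$, and its loop runs exactly $M^{r-i}$ times. The effect of the routine is therefore
$$(2r+5)\sigma-2(r+2)\sigma=\sigma .$$
Such an execution exists from $u=f=g=0$. It respects the capacities, takes $O(rM^r)$ steps, and can end with $u=f=g=0$. This completes the construction, which has the stated size.

**Proof of (1).** Simulate the given run with full sweeps, emptying $u$ after each Repeat. The exchanges cancel because the run is closed. If it has $\tau$ tests, the remaining effect is $-2\tau\sigma$. Append $2\tau$ refunds.

**Proof of (2).** No closed run stays inside one macro or inside the refund routine. Indeed, each innermost loop changes a register monotonically, and the outer loop of a stage decrements $f$ and never increments it. So a closed run of $P'$ visits a state of $P$. Rotate it to begin there.

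Its total effect on the integer counters is zero. This total is a sum of effects of complete Add macros and complete sweeps, all of which lie in
$$T'=\{\pm b_1,\dots,\pm b_r\}\cup\{ke_0-2e_r:\ 0\le k\le2M^r\}.$$
We have $\nu\cdot t\le0$ for all $t\in T'$, so the face of $Z(T')$ in direction $\nu$ contains the origin. By Lemma 3(3), every sweep is full, including the sweeps inside refunds.

Delete the refunds and contract the macros. This gives a valid, possibly empty, run of $P$ that restores its state and registers. Let it have $\tau$ tests and effect $(Y_1,\dots,Y_{r-1})$ on the integer counters, and let $\varphi$ be the number of deleted refunds. Then
$$\sum_{i<r}Y_ib_i+(\varphi-2\tau)\sigma=0 .$$
Linear independence gives $Y=0$ and $\varphi=2\tau$. If the run of $P$ were empty, we would have $\varphi=0$, and the run of $P'$ would be empty too. Hence the run of $P$ is closed. ∎

### 4.2 The Reduction

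A three-counter machine has increments, decrements and zero tests, and starts with its counters at zero.

**Proposition 9.** *Let $\mathcal M$ be a three-counter machine, let $\ell\ge1$ and $m\ge2$, and put $K=m^{2^\ell\ell!}$. There is a $(12\ell+13)$-VASS of size at most $2^{O(\ell)}m|\mathcal M|$, computable in time polynomial in this bound, for which the following are equivalent:*

- *$\mathcal M$ has an accepting computation with all counters at most $K$;*
- *the VASS is non-terminating;*
- *the VASS is unbounded.*

*Every self-covering run of this VASS has length at least $K$.*

*Proof.* **The first program.** Let $P_0$ have three registers of capacity $K$ and one integer counter $y$. From its start state it does the following.

1. It tests all registers for zero.
2. It fills the first register and empties it again, checking both by tests.
3. It runs $\mathcal M$, incrementing $y$ after each instruction.
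4. On acceptance, it passes through four successive loops that decrement the four variables, and returns to the start state.

A closed run cannot stay within one loop or within $\mathcal M$, so it visits the start state. It therefore has length at least $K$ and contains an accepting computation with counters at most $K$. Conversely, a shortest such computation gives an initial closed run of length $O(|\mathcal M|K^3)$.

**The layers.** Put $K_\ell=m$ and $K_{j-1}=K_j^{2j}$, so that $K_0=K$. For $j=1,\dots,\ell$, obtain $P_j$ from $P_{j-1}$ by Lemma 8 with $M=K_j$ and $r=2j$. Then $P_\ell$ is $m$-tested. It has $2\ell+1$ integer counters, $3\ell+3$ registers, and size $2^{O(\ell)}|\mathcal M|$.

Step $j$ lengthens an initial closed run by a factor $K_{j-1}^{O(1)}$, and $\prod_jK_{j-1}\le K^2$. So if $\mathcal M$ accepts within the bound $K$, then $P_\ell$ has an initial closed run of length at most $H=|\mathcal M|K^\gamma$, where $\gamma$ is an absolute integer constant.

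**The main phase.** The VASS simulates $P_\ell$ as follows. A register $c$ becomes two counters $c,\bar c$ that receive opposite updates. A test $c=0$ subtracts $m$ from $\bar c$ and adds it back. A test $c=m$ does the same with $c$. Each integer counter becomes an ordinary counter, and one balancing counter receives the opposite of all their updates. This uses $8\ell+8$ counters.

Suppose that $c+\bar c\le\operatorname{cap}(c)$ for every register. Then every run of this phase simulates a valid run of $P_\ell$. Along such a run, the sum of all counters is determined by the control state. So a segment from $(v,x)$ to $(v,x')$ with $x'\ge x$ has $x'=x$, and after rotation it gives a closed run of $P_\ell$.

Conversely, suppose that $c=0$ and $\bar c=\operatorname{cap}(c)$ for every register, and that the other $2\ell+2$ counters hold $H$. Call this the *intended configuration*. From it, any initial closed run of length at most $H$ can be repeated forever.

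**The initial phase.** We use the standard weak computation of powers. A gadget has four fresh counters $a,a',b,b'$. It receives at most $X\ge1$ tokens in $a$, increments $b$ once, and executes $k$ consecutive copies of

> **loop** $\{\,b{-}{=}1$; **loop** $\{a{-}{=}1;\ a'{+}{=}1;\ b'{+}{=}1\}$; **loop** $\{a'{-}{=}1;\ a{+}{=}1\}\,\}$;
>
> **loop** $\{b'{-}{=}1;\ b{+}{=}1\}$.

A final loop decrements $b$ and increments each of a list of output counters. The gadget has no infinite run. Each copy multiplies $b+b'$ by at most $X$, so each output receives at most $X^k$ tokens. If the input is exactly $X$, then all outputs can receive exactly $X^k$.

Chain $\ell+1$ gadgets to compute $K_{\ell-1},\dots,K_0,K^\gamma$ from $m$. Each value $K_j$, including the initial value $m$, is also sent to the counters $\bar c$ of the registers of capacity $K_j$. The last gadget adds $|\mathcal M|$ per output step to the remaining $2\ell+2$ counters of the main phase. Control then passes to the main phase and never returns. The initial phase always ensures $c+\bar c\le\operatorname{cap}(c)$, and it can produce the intended configuration.

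**Correctness.** Add one more counter, incremented by every edge. The dimension is now $(8\ell+8)+4(\ell+1)+1=12\ell+13$. With this counter, non-termination implies unboundedness. The converse holds by König's lemma.

If $\mathcal M$ accepts within the bound $K$, we have exhibited an infinite run. Conversely, an infinite run has a self-covering prefix by Dickson's lemma. In any self-covering run, the covering segment lies in the main phase, since otherwise repeating it would give an infinite run of the initial phase. It therefore gives a closed run of $P_\ell$. By Lemma 8(2), it gives a closed run of $P_0$ that is no longer. So its length is at least $K$, and $\mathcal M$ accepts within the bound $K$. ∎

### 4.3 Lower Bounds

*Proof of Theorem 1.* Take a machine that accepts immediately, put $\ell=\lfloor(d-13)/12\rfloor$, and pad the VASS with unused counters. Its size satisfies $m\le N\le2^{O(\ell)}m$. Hence
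$$\frac{\log K}{\log N}\ \ge\ \frac{2^\ell\ell!}{O(\ell)}\ =\ 2^{(1/12-o(1))\,d\log d},$$
uniformly in $m\ge2$. This proves the first claim.

For the second, put $\ell(k)=\lceil\log k\rceil$ and $s(k)=2^{\ell(k)}\ell(k)!=k^{\Theta(\log\log k)}$. By the space hierarchy theorem, some language is decidable in space $O(s)$ but not in space $o(s)$.

On an input of length $k$, its Turing machine is simulated by a three-counter machine of size $O(k)$ with counters at most $m^{s(k)}$, for a constant $m$. Two counters encode the halves of the tape, and the third is used for arithmetic [11]. Proposition 9 turns this machine, in polynomial time, into a VASS with $d=O(\log k)$ and $N=k^{O(1)}$.

An algorithm for boundedness or termination using space $2^{o(d\log d)}N^{O(1)}$ would then decide the language in space $k^{o(\log\log k)}=o(s(k))$, a contradiction. ∎

*Proof of optimality in Theorem 2.* View a VASS as a game in which the controller owns every state and all priorities are 2. Give any state without outgoing edges a loop of weight $-e_1$.

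For (a), Example 1 with $M=W$ has two states and needs credit at least $W^{d-3}/2$ in some coordinate. For $W\ge d$ this is $(2dnW)^{\Omega(d)}$.

For (b), take the main phase above for a machine that accepts immediately. The intended configuration is a winning credit. Suppose that it remains winning when truncated at $B$. An infinite run from the truncated credit visits at most $n(dB+1)^d$ configurations, so it contains a closed run of at most that length. Truncation preserves $c+\bar c\le\operatorname{cap}(c)$, so this length is at least $K$. Since $nW\le2^{O(\ell)}m$ and $d=8\ell+8$, we get $B\ge(2nW)^{2^{\Omega(d\log d)}}$. ∎

## 5 Conclusion

We showed that the worst-case length of shortest witnesses for unboundedness and non-termination is $N^{2^{\Theta(d\log d)}}$. As a function of the dimension, both problems need strictly more space than coverability. We also determined the order of the exponents for the initial credit in energy parity games, independently of the number of priorities. We have not determined the constant in front of $d\log d$. Another remaining question is whether the factor $d^2$ in Corollary 7 can be reduced to $d$.

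## References

[1] R. Alur, V. Forejt, S. Moarref, A. Trivedi. Safe schedulability of bounded-rate multi-mode systems. HSCC 2013.

[2] I. Bárány. On a class of balancing games. *J. Combin. Theory Ser. A* 26, 1979.

[3] T. Brázdil, P. Jančar, A. Kučera. Reachability games on extended vector addition systems with states. ICALP 2010.

[4] C. Calude, S. Jain, B. Khoussainov, W. Li, F. Stephan. Deciding parity games in quasipolynomial time. STOC 2017.

[5] K. Chatterjee, L. Doyen. Energy parity games. *Theoret. Comput. Sci.* 458, 2012.

[6] K. Chatterjee, M. Randour, J.-F. Raskin. Strategy synthesis for multi-dimensional quantitative objectives. *Acta Informatica* 51, 2014.

[7] T. Colcombet, M. Jurdziński, R. Lazić, S. Schmitz. Perfect half space games. LICS 2017.

[8] W. Czerwiński, D. Dadush, E. Ergen, A. Ghosh, S. Lasota, Ł. Orlikowski. Greedy vector balancing. arXiv:2606.17991, 2026.

[9] W. Czerwiński, S. Lasota, R. Lazić, J. Leroux, F. Mazowiecki. The reachability problem for Petri nets is not elementary. *J. ACM* 68, 2021.

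[10] W. Czerwiński, Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.

[11] P. Fischer, A. Meyer, A. Rosenberg. Counter machines and counter languages. *Math. Systems Theory* 2, 1968.

[12] M. Jurdziński, R. Lazić, S. Schmitz. Fixed-dimensional energy games are in pseudo-polynomial time. ICALP 2015. arXiv:1502.06875.

[13] R. Karp, R. Miller. Parallel program schemata. *J. Comput. System Sci.* 3, 1969.

[14] M. Künnemann, F. Mazowiecki, L. Schütze, H. Sinclair-Banks, K. Węgrzycki. Coverability in VASS revisited: improving Rackoff's bound to obtain conditional optimality. ICALP 2023.

[15] R. Lipton. The reachability problem requires exponential space. Technical Report 62, Yale University, 1976.

[16] C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoret. Comput. Sci.* 6, 1978.

[17] L. Rosier, H.-C. Yen. A multiparameter analysis of the boundedness problem for vector addition systems. *J. Comput. System Sci.* 32, 1986.
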